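# All quenched limit laws of the zero-speed random walk in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterson and Zeitouni showed that a transient zero-speed random walk in an i.i.d. environment on $\mathbb Z$ has no quenched limit law, by exhibiting two subsequences with different behaviour. We determine the almost sure set of *all* subsequential quenched limit laws of the position, with arbitrary centerings, at spatial scales from $1$ to beyond $t^s(\log\log t)^{1-s}$. There is a sharp transition at scale $\log\log t$, an integral test for the number of atoms just below $t^s$, and a Strassen-type limit set at the largest nontrivial scale. We also compute $\limsup_t\max_xP_\omega(X_t=x)$.

## 1. Introduction

Let $(\omega_x)_{x\in\mathbb Z}$ be i.i.d. in $(0,1)$, with law $P$ and expectation $E$. Under the quenched law $P^x_\omega$, the walk $(X_t)$ starts at $x$ and steps from $y$ to $y+1$ with probability $\omega_y$, and to $y-1$ otherwise. Write $P_\omega=P^0_\omega$, let $T_x$ be the hitting time of $x$, and put $\rho_x=(1-\omega_x)/\omega_x$ and $\rho=\rho_0$. Throughout we make the assumptions of [1]:
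$$E\rho^s=1\ \text{ for some } s\in(0,1),\qquad E\rho^s\log^+\!\rho<\infty,\qquad \log\rho\text{ is non-lattice}.$$
Then $X_t\to+\infty$, and $X_t/t^s$ has a nondegenerate annealed limit [2].

### Previous results

Peterson and Zeitouni [1] proved that almost every environment admits two sequences of times. Along one, $X_t$ is localized in a window of width $o(\log^2t)$. Along the other, $X_t$ divided by a factor $t^{s+o(1)}$ converges in law to $\frac12\delta_0+\frac12\delta_\infty$. The strongest later results I know of are the following.

- Enriquez, Sabot and Zindy [4] localized $X_t$, in annealed probability, within $o(\log t)$ of the bottom of the last deep valley visited. They remark that any diverging window would do.
- The quenched law of the rescaled hitting times converges *in distribution*, as a random measure, to the law of a Poisson-weighted sum of exponentials [5, 6, 7]. Peterson and Samorodnitsky [8] extended this to paths and to $X_t/t^s$.
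- Dolgopyat and Goldsheid [5] showed that, almost surely, every limit of positive linear combinations of independent exponentials is a subsequential quenched limit of the rescaled hitting times.
- Under uniform ellipticity, Devulder, Gantert and Pène [9] constructed infinitely many valleys whose bottom site carries a quenched mass bounded below.

These works do not determine the almost sure set of limit laws of the position. Related almost sure results are known for trap models [11] and for random walk in random scenery [12].

### Results

Let $\mathcal P=\mathcal P_\infty$ be the set of probability laws on $\mathbb R$, with the weak topology. Let $\mathcal P_k$ be the set of laws supported on at most $k$ points. For a deterministic nondecreasing function $a(t)>0$, define
$$\mathcal L(a)=\Big\{\mu\in\mathcal P:\ \frac{X_{t_m}-b_m}{a(t_m)}\Rightarrow\mu\text{ under }P_\omega,\text{ for some }t_m\to\infty,\ b_m\in\mathbb R\Big\}.$$
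The times $t_m$ and centerings $b_m$ may depend on $\omega$.

Under $P$, the variable $n^{-1/s}E_\omega T_n$ converges to a law with Laplace transform $e^{-\kappa\lambda^s}$, for some $\kappa>0$ (see §2). Put
$$I=-\log\min_{0\le\theta\le s}E\rho^\theta,\qquad \Phi(t)=\frac{t^s(\log\log t)^{1-s}}{\kappa\, s^s(1-s)^{1-s}},\qquad \psi(v)=v^{-s/(1-s)}.$$
Two families of laws appear in the answer.

**The set $\mathcal G$.** Let $\Sigma\subset(0,1)$ be the support of $\omega_0$. For each positive recurrent environment $\eta\in\Sigma^{\mathbb Z}$, condition its stationary law on $2\mathbb Z$. Let $\mathcal G$ be the closure in $\mathcal P$ of the resulting set of laws.

**The set $\mathcal S$.** Take $z\ge0$ and a nondecreasing right-continuous $f:[0,z)\to[0,1)$ whose almost everywhere derivative satisfies
$$\int_0^z\psi(f'(x))\,dx\le1.$$
Take a finite or countable family $(x_i,w_i)\in[0,z)\times(0,\infty)$ with $\sum_{x_i\le x}w_i<\infty$ for $x<z$. With $e_i$ independent standard exponentials, define a law $\mu$ on $[0,z]$ by
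$$\mu((x,\infty))=\Pr\Big(f(x)+\sum_{x_i\le x}w_ie_i\le1\Big),\qquad 0\le x<z.$$
Let $\mathcal S$ be the set of all such laws. Jensen's inequality forces $z\le1$, and the choice $f(x)=x/z$ shows that $\delta_z\in\mathcal S$ for $0\le z\le1$.

**Theorem 1.** *For each nondecreasing $a$, the following holds $P$-almost surely.*

**(a)** *If $a\equiv1$, then $\mathcal L(a)$ is the set of translates of elements of $\mathcal G$.*

**(b)** *If $a\to\infty$ and $a(t)/\log\log t\to\lambda\in[0,\infty)$, then $\mathcal L(a)$ is the set of laws whose support has diameter at most $1/(\lambda I)$. For $\lambda=0$ this is all of $\mathcal P$.*

**(c)** *If $a(t)/\log\log t\to\infty$ and $a/\Phi\to0$, then $\mathcal L(a)=\mathcal P_{K(a)}$, where*
$$K(a)=\sup\Big\{k\ge1:\ \int^\infty\Big(\frac{a(t)}{t^s}\Big)^{k-1}\frac{dt}t=\infty\Big\}\in\{1,2,\dots,\infty\}.$$

**(d)** *The quenched laws of $X_t/\Phi(t)$ are tight, and their set of limit points is $\mathcal S$. Thus $\mathcal L(\Phi)$ is the set of translates of elements of $\mathcal S$.*

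**(e)** *If $a/\Phi\to\infty$, then $\mathcal L(a)=\mathcal P_1$.*

For example, every probability law is a limit at scale $\sqrt{\log\log t}$, and again at scale $t^s$. Only point masses occur at scale $\log^2t$ or $t^{s/2}$. At scale $t^s/(\log t)^b$ with $b>0$, the limits are exactly the laws supported on at most $1+\lfloor1/b\rfloor$ points.

**Theorem 2.** *Let $\alpha=\operatorname{ess\,inf}\rho$ and $\beta=\operatorname{ess\,inf}(1/\rho)$, both in $[0,1)$. Then $P$-almost surely:*

**(i)** $\displaystyle \limsup_{t\to\infty}\max_xP_\omega(X_t=x)=\frac{(1-\alpha)(1-\beta)(1+\max(\alpha,\beta))}{1-\alpha\beta}.$

**(ii)** *Every probability law on $[0,\infty]$ is a subsequential quenched limit of $X_t/t^s$.*

Theorem 1(a) replaces the $o(\log^2t)$ localization of [1] by tightness and identifies every possible limit. Theorem 2(ii) replaces the single law $\frac12\delta_0+\frac12\delta_\infty$ by all laws. It is the analogue for positions of the almost sure result of [5]. The main new statements are Theorem 1 and Theorem 2(i).

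The approximation of crossing times by exponentials follows the picture of [4–8], and our version uses the correlation of occupation times, as in [5]. Searching for one dominant valley is the idea of [1, 9]. The extremal valley in Theorem 2(i) also appears in [10], for local times of the recurrent walk. The tool for the small scales is a deterministic inequality, Proposition 4.

**Conventions.** The constants $c,C>0$ may change from line to line and never depend on the scale. The set $\mathcal L(a)$ is closed. So to prove that it contains a given set, it suffices to show that each law in a countable dense subset is almost surely approximated, to any given accuracy, at arbitrarily large times.

## 2. Preliminaries

Define the potential by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. The edge $\{x,x+1\}$ has conductance $c_x=e^{-V(x)}$ and resistance $r_x=1/c_x$. The measure $\pi_x=c_{x-1}+c_x$ is reversible. For $u\le v$ and $0<p\le s$,
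$$\pi_ur_v=\rho_u\cdots\rho_v+\rho_{u+1}\cdots\rho_v,\qquad E(\pi_ur_v)^p\le2(E\rho^p)^{v-u}.\tag{1}$$
Let $\theta\in(0,s)$ be the minimizer with $E\rho^\theta=e^{-I}<1$. Define
$$R(x,y)=\sum_{x\le v<y}r_v,\qquad g(x,y)=\pi_xR(x,y),\qquad G(x)=g(x,\infty),$$
$$M(x)=\max_{0\le y<x}g(y,x),\qquad W[x,y)=\sum_{x\le u\le v<y}\pi_ur_v,\qquad B_x=\sum_{u<x\le v}\pi_ur_v.$$
The variables $g(x,y)$ and $W[x,y)$ depend only on $\omega_x,\dots,\omega_{y-1}$. The function $M$ is nondecreasing. By (1), $EB_0^p<\infty$ for $p<s$.

We use the standard network formulas. An excursion from $x$ reaches $y>x$ with probability $1/g(x,y)$. For $u,x<y$, the mean number of visits to $u$ before $T_y$, starting from $x$, is $\pi_uR(\max(u,x),y)$. In particular,
$$0\le E^x_\omega T_y-W[x,y)\le B_x.\tag{2}$$

We need two published results. The first is Kesten's estimate [3, Theorem 5], $P(\sum_{v\ge0}\rho_0\cdots\rho_v>u)\le Cu^{-s}$. It gives
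$$P(G(x)\ge u)\le Cu^{-s}.\tag{3}$$

The second is [1, Theorem 1.1]. Let $\nu_n$ be the strict descending ladder epochs of $x\mapsto\log(\rho_0\cdots\rho_{x-1})$. Condition $P$ on the positive-probability event $\{\rho_{-k}\cdots\rho_{-1}<1\ \forall k\ge1\}$. Then $n^{-1/s}E_\omega T_{\nu_n}$ converges to a positive $s$-stable law.

By (2), the same holds for $W[0,\nu_n)$, which is independent of the conditioning. Since $\nu_n/n\to E\nu_1<\infty$ and $W[0,n)$ is increasing, there is $\kappa>0$ such that
$$E\exp\big(-\lambda n^{-1/s}W[0,n)\big)\to e^{-\kappa\lambda^s}\qquad(\lambda>0).\tag{4}$$
By (2), this is the constant $\kappa$ of §1.

**Lemma 3.** *Let $\sigma_H=\min\{x\ge0:V(x)\ge H\}$. For all $H\ge1$:*

1. $P\big(\sigma_H<\infty,\ V(x)\ge cx\text{ for }0\le x\le\sigma_H\big)\ge ce^{-sH}$.
2. $\sum_{x\ge1}P(M(x)<e^H)\le Ce^{sH}$.

*Proof.* Tilt the law of each $\rho_x$ by $\rho_x^s$. Then $V$ has a finite positive drift. So for small $c$, the event $\{V(x)\ge cx\ \forall x\ge0\}$ has positive probability. The overshoots $V(\sigma_H)-H$ are tight, by the renewal theorem. Undoing the tilt costs the factor $e^{-sV(\sigma_H)}$, which proves (1).

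Now cut $V$ at its strict descending ladder epochs. The excursions are i.i.d., and their mean length is finite because $P(V(x)\ge0)\le e^{-Ix}$. By part 1, each rises by $H$ with probability at least $ce^{-sH}$. By Wald's identity, the endpoint of the first such excursion has mean at most $Ce^{sH}$. Beyond that point, $M\ge e^H$. ∎

## 3. A deterministic inequality

Write $p_t(x)=P_\omega(X_t=x)$, with $p_t=0$ for $t<0$.

**Proposition 4.** *Let $1\le x<x'$ have the parity of $t$. Then*
$$\Big|\frac{p_t(x)}{\pi_x}-\frac{p_t(x')}{\pi_{x'}}\Big|\le\frac{2R(x,x')}{M(x)},\qquad p_t(x)\le\frac{2G(x)}{M(x)}.\tag{5}$$

*Proof.* Fix $0\le y<x$. Let $q_j=P^y_\omega(X_j=y)$, with $q_j=0$ for $j<0$. The odd terms vanish. By reversibility and the spectral theorem, $q_{2j}$ is nonincreasing for $j\ge0$. Hence $\sum_{j\in\mathbb Z}|q_{j+2}-q_j|\le2$. Since $t\mapsto p_t(y)$ is the convolution of $q$ with the law of $T_y$,
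$$\sum_{t\in\mathbb Z}|p_{t+2}(y)-p_t(y)|\le2.$$

Decomposing at the last visit to $y$ gives
$$P_\omega(X_t>x)=\sum_{k\ge1}p_{t-k}(y)\,P^y_\omega(X_1,\dots,X_k\ne y,\ X_k>x).$$
The last factor is at most $1/g(y,x)$. Optimizing over $y$, we obtain
$$|P_\omega(X_{t+2}>x)-P_\omega(X_t>x)|\le2/M(x).$$
The difference on the left equals
$$p_t(x)\omega_x\omega_{x+1}-p_t(x+2)(1-\omega_{x+2})(1-\omega_{x+1})=\frac1{R(x,x+2)}\Big(\frac{p_t(x)}{\pi_x}-\frac{p_t(x+2)}{\pi_{x+2}}\Big).$$
Summing from $x$ to $x'-2$ in steps of two, and using that $M$ is nondecreasing, proves the first bound. For the second, take $x'>t$, so that $p_t(x')=0$. ∎

## 4. Blocks and exponential variables

From now on $h=2^n$, and a time $t$ is associated with the $n$ for which $h\le t<2h$. Put
$$\gamma=\frac{s(1-s)}{40},\quad \ell=\lceil h^\gamma\rceil,\quad j_-=\Big\lceil\frac{h^s}{n^3\ell}\Big\rceil,\quad j_+=\Big\lceil\frac{n^2h^s}{\ell}\Big\rceil,\quad x_\pm=j_\pm\ell.$$
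Block $j\ge1$ is the interval $[(j-1)\ell,j\ell)$, and its *weight* is $W_j=W[(j-1)\ell,j\ell)$. For each $n$ the weights are i.i.d. Let $A_j=\sum_{i\le j}W_i$ and $W^*_j=\max_{i\le j}W_i$, with $A_0=W_0^*=0$.

**Lemma 5.** *For fixed $b>0$, uniformly in $w\in[hn^{-b},hn^b]$ as $n\to\infty$,*
$$E(1-e^{-W_1/w})\sim\kappa\ell w^{-s},\qquad P(W_1>w)\sim\frac{\kappa\,\ell w^{-s}}{\Gamma(1-s)}.$$
*Consequently $P(A_j\ge w)\le Cj\ell w^{-s}$ for all $j$.*

*Proof.* Take any sequence $w=w_n$ in this range, and let $j=\lfloor w^s/\ell\rfloor$. We have
$$0\le W[0,j\ell)-A_j\le\sum_{0<i<j}B_{i\ell}.$$
With $p=s-\gamma/4$, the $p$-th moment of the right side is at most $Cj=o(w^p)$. So (4) gives $(Ee^{-\lambda W_1/w})^j\to e^{-\kappa\lambda^s}$, that is, $jE(1-e^{-\lambda W_1/w})\to\kappa\lambda^s$. This proves the first claim. It also says that
$$\int_0^\infty e^{-\lambda u}\,jP(W_1>uw)\,du\to\kappa\lambda^{s-1}.$$
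The continuity theorem and monotonicity in $u$ give the second claim. Finally, $(1-e^{-1})P(A_j\ge w)\le jE(1-e^{-W_1/w})$ for every $j$. ∎

The crossing times $\tau_j=T_{j\ell}-T_{(j-1)\ell}$ are independent under $P_\omega$.

**Lemma 6.** *On an extension of the quenched probability space there are independent standard exponentials $e_j$ such that*
$$E_\omega|\tau_j-W_je_j|\le B_{(j-1)\ell}+\mathcal E_j,\qquad \mathcal E_j=2\ell+\sum_{u<v\text{ in block }j}\sqrt{2g(u,v)G(v)}.$$

*Proof.* Let the block be $[x,y)$, and let $\xi_u$ count the visits to $u$ during its crossing. The time spent to the left of $x$ has mean at most $B_x$. For $u\in[x,y)$, the variable $\xi_u$ is geometric with mean $g_u=g(u,y)$. Hence $E_\omega\xi_u^2\le2g_u^2$, and $\sum_ug_u=W_j$.

For $u<v$ in the block, the Markov property gives
$$E_\omega\xi_u\xi_v=g_ug_v\big(1+R(v,y)/R(u,y)\big).$$
Therefore $E_\omega(\xi_u/g_u-\xi_v/g_v)^2\le2g(u,v)/g_u$, and so
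$$\min(g_u,g_v)\,E_\omega\Big|\frac{\xi_u}{g_u}-\frac{\xi_v}{g_v}\Big|\le\sqrt{2g(u,v)G(v)}.\tag{6}$$

Let $b$ maximize $g_u$ over the block. We can realize $\xi_b$ as $\lceil g'e_j\rceil$, where $g'=-1/\log(1-1/g_b)\in[g_b-1,g_b]$. Then $E_\omega|\xi_b-g_be_j|\le2$. Now write
$$\sum_u\xi_u-W_je_j=\sum_ug_u\Big(\frac{\xi_u}{g_u}-\frac{\xi_b}{g_b}\Big)+\sum_u\frac{g_u}{g_b}(\xi_b-g_be_j)$$
and apply (6). The construction can be made independently for the different crossings. ∎

Define
$$S_j=\sum_{i\le j}W_ie_i,\qquad N_t=\min\{j:S_j>t\},\qquad Y_t=\ell N_t.$$
We will often use that $S_j$ has a density bounded by $1/W_j^*$.

**Proposition 7.** *Almost surely, for all large $n$,*
$$A_{j_-+1}\le h/n,\qquad W^*_{j_-}\ge hn^{-4/s},\qquad h^{1/2}\le M\le h^2\ \text{ on }[x_-,x_+].\tag{7}$$
*Moreover, uniformly in $t\in[h,2h)$ and $x\in\mathbb R$,*
$$E_\omega T_{x_-}+B_{x_-}=o(h),\qquad P_\omega(x_-<X_t<x_+)\to1,\tag{8}$$
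$$P_\omega(X_t>x)-o(1)\le P_\omega(Y_t>x)\le P_\omega(X_t>x-2\ell)+o(1).\tag{9}$$

Thus $X_t$ and $Y_t$ have the same limit laws at all scales much larger than $\ell$.

*Proof.* We first list events whose failure probabilities are summable in $n$.

- By Lemma 5, the first two bounds in (7) and the bound $W^*_{j_+}\ge nh$ fail with probability $O(n^{-2})$.
- By (3), $G\le h^2$ on $[0,x_+]$, except with probability $Cn^2h^{-s}$. Together with $M(x_-)\ge W^*_{j_-}/\ell$, this gives the rest of (7).
- Markov's inequality with exponent $s-\gamma/4$ gives $\sum_{0\le j\le j_+}B_{j\ell}\le h^{1-\gamma/2}$, except with probability $Cn^2h^{-\gamma/4}$.
- Let $q=s+20\gamma<\min(1,2s)$. The variables $g(u,v)\le G(u)$ and $G(v)$ satisfy the tail bound (3), and $g(u,v)$ is independent of $G(v)$. So $E\mathcal E_j^q\le C\ell^2$. Hence $\sum_{j\le j_+}\mathcal E_j\le h^{1-\gamma/2}$, except with probability $Cn^2h^{s-q+2\gamma}$.
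- The probability $P^{j\ell}_\omega(T_{(j-1)\ell}<\infty)=R(j\ell,\infty)/R((j-1)\ell,\infty)$ has $\theta$-th moment at most $Ce^{-I\ell}$. So it is at most $1/h$ for all $j\le j_+$, except with summable probability.

By Borel–Cantelli, all these events hold for large $n$. Lemma 6 then gives $E_\omega|T_{j\ell}-S_j|\le2h^{1-\gamma/2}$ for $j\le j_+$. This proves the first part of (8).

We claim that, uniformly in $j$ and $t$,
$$P_\omega(T_{j\ell}\le t)=P_\omega(S_j\le t)+o(1).$$
For $j\le j_-+1$, both sides are $1-o(1)$ by Markov's inequality. For $j_-\le j\le j_+$, the difference is at most
$$P_\omega(|T_{j\ell}-S_j|>h^{1-\gamma/4})+2h^{1-\gamma/4}/W^*_{j_-}=o(1).$$
For $j\ge j_+$, both sides are $o(1)$ by monotonicity, since $P_\omega(S_{j_+}\le2h)\le2/n$.

Finally, the last listed event and the case $j\ge j_+$ give
$$P_\omega(X_t\ge j\ell)\le P_\omega(T_{j\ell}\le t)\le P_\omega(X_t>(j-1)\ell)+o(1)\qquad(j\ge1).$$
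Since $\{S_j\le t\}=\{Y_t>j\ell\}$, both (8) and (9) follow. ∎

**Lemma 8.** *Suppose that $F_n$ depends only on $(\omega_x)_{x_-\le x\le x_+}$, and that $P(F_n)\ge n^{-1+\delta}$ for some $\delta>0$ and all large $n$. Then almost surely infinitely many $F_n$ occur.*

*Proof.* Along $n_i=\lfloor i\log^2i\rfloor$ the intervals $[x_-,x_+]$ are eventually disjoint, and $\sum_in_i^{-1+\delta}=\infty$. Apply the second Borel–Cantelli lemma. ∎

## 5. Small scales

### 5.1 Pairs of likely sites

**Lemma 9.** *Fix $\varepsilon>0$. For a pair $1\le x<x'$, write $D=x'-x$ and $M=M(x)$. Almost surely, only finitely many pairs with $M\ge e$ and $D\le M^{s/10}$ satisfy one of the following:*

1. $g(x,x')\ge M^{3/4}$ *and* $G(x')\ge M^{3/4}$;
2. $D\ge(1+\varepsilon)I^{-1}\log\log M$, $\ \pi_xr_{x'-1}\ge1/(2D^2)$, *and* $G(x')\ge M/(2D^2)$.

*Proof.* The variable $M(x)$, the pair $(g(x,x'),\pi_xr_{x'-1})$ and the variable $G(x')$ depend on disjoint sets of sites. We count the pairs with $M\in[e^m,e^{m+1})$, using Lemma 3, (3), and (1) with $p=\theta$.

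The expected number of the first kind is at most $Ce^{ms}e^{ms/10}e^{-3ms/2}$. The expected number of the second kind is at most
$$Ce^{ms}\sum_{D\ge(1+\varepsilon)I^{-1}\log m}D^{2\theta}e^{-ID}\,D^{2s}e^{-ms}\le Cm^{-1-\varepsilon/2}.$$
Both bounds are summable in $m$. ∎

**Corollary 10.** *Almost surely the following holds. If $a_m\to\infty$, $a_m\le t_m^{s/30}$ and $(X_{t_m}-b_m)/a_m\Rightarrow\mu$, then*
$$\operatorname{diam}\operatorname{supp}\mu\le\liminf_m\frac{\log\log t_m}{I\,a_m}.$$

*Proof.* Let $u<v$ lie in the support, let $\varepsilon>0$ be small and rational, and write $t=t_m$. By (8), for large $m$ there are sites $x,x'\in(x_-,x_+)$, within $\varepsilon a_m$ of $b_m+ua_m$ and $b_m+va_m$ respectively, such that
$$p_t(x),\,p_t(x')\ge c/a_m\ge D^{-2}.$$
By (7), $D\le M^{s/10}$.

By (5), $G(x')\ge M/(2D^2)\ge M^{3/4}$. Lemma 9 therefore forces $g(x,x')<M^{3/4}$. Using (5) again,
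$$\pi_xr_{x'-1}\ge\frac{\pi_x}{\pi_{x'}}\,p_t(x')\ge D^{-2}-2M^{-1/4}\ge\frac1{2D^2}.$$
A second application of Lemma 9, with $M\le h^2$, gives
$$(v-u-2\varepsilon)a_m\le D<(1+\varepsilon)I^{-1}\log\log h^2.$$
Let $m\to\infty$ and then $\varepsilon\to0$. ∎

### 5.2 Planting a pattern at the bottom of a deep valley

**Lemma 11.** *Let $L=L_n=O(\log n)$, and let $\mathcal A_n\subset(0,1)^L$ be Borel sets with $P((\omega_1,\dots,\omega_L)\in\mathcal A_n)\ge n^{-1+\delta}$ for large $n$, where $\delta>0$. Suppose that on this event*
$$\max_{[0,L]}|V|\le\sqrt n,\qquad \min_{[0,L]}V\le\min(V(0),V(L))-\Delta_n,$$
*where $\Delta_n>0$. Then almost surely, for infinitely many $n$, there is a site $z$ such that $(\omega_{z+1},\dots,\omega_{z+L})\in\mathcal A_n$ and*
$$\big\|p_t-\pi(\,\cdot\mid Z_t)\big\|_{\ell^1}\le Ce^{-\Delta_n}+o(1)\qquad\text{for all }t\in[h,2h).$$
*Here $Z_t=\{x\in(z,z+L]:x\equiv t\bmod2\}$, and $C$ depends only on $P$.*

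*Proof.* **Finding the site.** Let $e^H=h\log n$. For $x_-<z\le h^s/\log n$, let $E_z$ be the intersection of three independent events:

1. $W[x_-,z)\le h/\log n$ and $\sum_{x_-\le u\le z}\pi_u\le C_0c_z$.
2. $(\omega_{z+1},\dots,\omega_{z+L})\in\mathcal A_n$.
3. The path $V(z+L+\cdot)-V(z+L)$ satisfies the event in part 1 of Lemma 3. Let $\bar z$ be the site at which it first reaches $H$.

By (4), (1) and $s<1$, the first event has probability at least $1/2$ for a suitable constant $C_0$ and large $n$. Hence $P(E_z)\ge cn^{-1+\delta}(h\log n)^{-s}$.

Suppose that $E_z$ and $E_{z'}$ both occur, with $z'>z+L$. Then $z'\le\bar z$, since otherwise $W[x_-,z')\ge e^H$. It follows that
$$C_0\ge c_{z+L}/c_{z'}\ge e^{c(z'-z-L)}.$$
So at most $L+C$ of the events $E_z$ can occur together, and
$$P\Big(\bigcup_zE_z\Big)\ge\frac{\sum_zP(E_z)}{L+C}\ge n^{-1+\delta/2}.$$
Since $\bar z\le z+L+CH$, Lemma 8 applies. Thus for infinitely many $n$ some $E_z$ occurs. Fix such $n$ and $z$.

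**The walk is in the pattern.** Let $b$ minimize $V$ on $[z,z+L]$. By (2) and (8),
$$E_\omega T_b\le o(h)+W[x_-,b)\le o(h)+h/\log n+CL^2e^{2\sqrt n}=o(h).$$
Also,
$$P^b_\omega(T_{\bar z+1}\le2h)\le2h/g(b,\bar z+1)\le2/\log n.$$
Together with (8), this shows that $T_b\le t$ and $x_-\le X_t\le\bar z$ with probability $1-o(1)$.

Reversibility gives $P^b_\omega(X_k=x)\le\pi_x/\pi_b$ for every $k$. By events 1 and 3, the set $[x_-,z]\cup(z+L,\bar z]$ has $\pi$-mass at most $C(c_z+c_{z+L})\le Ce^{-\Delta_n}\pi_b$. Therefore
$$P_\omega(X_t\notin Z_t)\le Ce^{-\Delta_n}+o(1).$$
Finally, by (5) and (7), the restriction of $p_t$ to $Z_t$ is proportional to $\pi$, up to an $\ell^1$ error of at most $CL^2e^{2\sqrt n}h^{-1/2}=o(1)$. ∎

### 5.3 Proof of Theorem 1(b)

Corollary 10 gives one inclusion. For the other, let $\mu=\sum_{i=1}^kq_i\delta_{y_i}$ with $q_i>0$, $y_1<\dots<y_k$ and $\lambda I(y_k-y_1)<1$. Write $a=a(h)=(\lambda+o(1))\log n$ and $m=\lceil a^{2/3}\rceil$.

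Choose $0<\delta_1<\delta_2$ so that *up steps*, $\log\rho\in[\delta_1,\delta_2]$, and *down steps*, $\log\rho\in[-\delta_2,-\delta_1]$, both have positive probability. Starting from $V(0)=0$, require the potential to go through the following phases, for $i=1,\dots,k$ in turn.

1. Take down steps until $V\le-3m$.
2. Take an up step whenever $V\le-3m$, and a down step otherwise. Stop when the sum of $e^{-V-3m}$ over this phase exceeds $q_im$.
3. Take up steps until $V\ge0$.
4. If $i<k$, take $n_i=\lfloor(y_{i+1}-y_i)a\rfloor$ steps during which $V$ stays within $m$ of its starting value.

Phases 1–3 take $O(m)$ steps in total, so they cost a factor $e^{-O(m)}$ in probability. For phase 4, tilt each step by $\rho^\theta e^I$. The steps become centered with finite variance, so by Kolmogorov's inequality the constraint has tilted probability $1-o(1)$. Its original probability is therefore at least $\frac12e^{-In_i-\theta m}$.

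The total length is $(y_k-y_1)a+O(m)$. Fixing its most likely value $L_n$ loses a factor $O(m)$. We obtain a set $\mathcal A_n$ of probability at least
$$\exp\big(-I(y_k-y_1)a-O(m)\big)\ge n^{-1+\delta}$$
for some $\delta>0$. On this set $|V|=O(m)$, and we may take $\Delta_n=3m$.

The conductances in the $i$-th occurrence of phase 2 sum to $e^{3m}(q_im+O(1))$, and they lie within $O(m)$ of $(y_i-y_1)a$. All other conductances sum to $O(e^{3m})$. Each interior edge is counted exactly once in $\pi(Z_t)$. Hence $\pi(\cdot\mid Z_t)$, centered at $z-y_1a$ and scaled by $a$, converges to $\mu$. Lemma 11 completes the proof. ∎

### 5.4 Proof of Theorem 1(a)

**Every element of $\mathcal G$ is a limit.** Let $\eta\in\Sigma^{\mathbb Z}$ be positive recurrent, so that its conductances are summable. Let $\mathcal A_n$ be a fixed small neighbourhood of $(\eta_{-k},\dots,\eta_k)$. It has positive probability, and its depth $\Delta$ tends to infinity with $k$.

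In Lemma 11, choose $t\in\{h,h+1\}$ with the parity of the site corresponding to $\eta_0$. Let $k\to\infty$ and shrink the neighbourhood. This shows that the stationary law of $\eta$, conditioned on $2\mathbb Z$, belongs to $\mathcal L(1)$.

**There are no other limits.** Suppose $X_{t_m}-b_m\Rightarrow\mu$. After passing to a subsequence and translating $\mu$, we may assume that $b_m$ is an integer with the parity of $t=t_m$.

Given $\varepsilon>0$, choose atoms $u\le v$ of $\mu$ with $\mu([u,v])\ge1-\varepsilon$. Put
$$x=b_m+u-2,\qquad x'=b_m+v,\qquad \Lambda=p_t(x')/\pi_{x'}.$$
Then $x\to\infty$ and $M(x)\to\infty$. By (5), $G(x')\ge cM(x')$. So for large $m$, Lemma 9 gives $g(y,x')<M(y)^{3/4}$ for all $y\in[x,x')$. By (5),
$$p_t(y)=\Lambda\pi_y+o(1)\qquad(x\le y\le x',\ y\equiv t\bmod 2).$$
In particular, $\Lambda c_x\le\varepsilon+o(1)$.

Let $x''\in\{x',x'+1\}$ be the index with the smaller conductance. Applying (5) to $x'$ and $x'+2$ gives
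$$\Lambda c_{x''}\le p_t(x'+2)+4/M(x')\le\varepsilon+o(1).$$

Fix $\omega^-<1/2<\omega^+$ in $\Sigma$. Let $\eta$ equal $\omega^+$ on $(-\infty,x]$, equal $\omega$ on $(x,x'']$, and equal $\omega^-$ on $(x'',\infty)$. Its conductances agree with those of $\omega$ on $[x,x'']$ and decay geometrically outside.

So its reversible measure equals $\pi$ on $(x,x']$, and gives mass at most $C(c_x+c_{x''})$ to the remaining sites with the parity of $t$. After shifting by $b_m$, we obtain an element of $\mathcal G$ within $C\varepsilon+o(1)$ of $\mu$ in $\ell^1$. Hence $\mu\in\mathcal G$. ∎

### 5.5 Proof of Theorem 2(i)

Let $q_*$ be the claimed constant. Evaluating at the two endpoints shows that
$$\frac1{q_*}=\min\Big\{\frac w{1-\beta}+\frac{1-w}{1-\alpha}:\ \frac\beta{1+\beta}\le w\le\frac1{1+\alpha}\Big\}.\tag{10}$$

For the lower bound, take $\eta\in\Sigma^{\mathbb Z}$ with $\rho=\alpha'<1$ at all negative sites and $1/\rho=\beta'<1$ at all positive sites. Its stationary law conditioned on $2\mathbb Z$ gives the origin the mass
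$$\Big(\frac{\eta_0}{1-\beta'}+\frac{1-\eta_0}{1-\alpha'}\Big)^{-1}.$$
By (10), this can be made arbitrarily close to $q_*$. Now apply Theorem 1(a).

For the upper bound, fix $k$ and a large site $x\equiv t\bmod 2$. Put $\tilde c_y=c_x\beta^{y-x}$ for $y\ge x$, and $\tilde c_y=c_{x-1}\alpha^{x-1-y}$ for $y<x$. Let $\tilde\pi_y=\tilde c_{y-1}+\tilde c_y$. Then $\tilde c\le c$, and $\tilde\pi_yr_v\le2$ for every edge $v$ between $x$ and $y$. So (5) gives
$$p_t(y)\ge\frac{\tilde\pi_y}{\pi_x}p_t(x)-\frac{8k}{M(x-2k)}\qquad(y=x+2i,\ |i|\le k).$$
Sum over $i$ and use (10) with $w=\omega_x$:
$$1\ge\big(1-\max(\alpha,\beta)^{2k+1}\big)\frac{p_t(x)}{q_*}-\frac{Ck^2}{M(x-2k)}.$$
Since $M(x)\to\infty$ and $X_t\to\infty$, letting $t\to\infty$ and then $k\to\infty$ completes the proof. ∎

## 6. Large scales

Put $\phi_n=a(2^n)2^{-ns}$. Since $a$ is monotone, the integral defining $K(a)$ diverges exactly when $\sum_n\phi_n^{k-1}=\infty$. The weight of an interval of blocks means the sum of their weights.

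### 6.1 Theorem 1(c): the bound on the number of atoms

Suppose that $k\ge2$ and $\sum_n\phi_n^{k-1}<\infty$, and that some $\mu\in\mathcal L(a)$ has at least $k$ support points. By Corollary 10, the corresponding times satisfy $a(t_m)>t_m^{s/30}\gg\ell$ eventually. So we may replace $X_t$ by $Y_t$.

There are then an integer $D$ and a rational $\delta\in(0,1)$ such that the following holds for infinitely many $n$, with $d=\lceil Da(2h)/\ell\rceil$:

> $(*)$ For some $t\in[h,2h)$ and some $j\in\{0,d,2d,\dots\}$, the window $(j,j+2d]$ contains disjoint intervals $J_1<\dots<J_k$ with $P_\omega(N_t\in J_i)\ge\delta$ for each $i$.

Put $\chi=d\ell h^{-s}$, so that $\sum_n\chi^{k-1}<\infty$. We will show that $(*)$ and (7) hold together with probability $O(\chi^{k-1})$. Borel–Cantelli then gives a contradiction.

The density bound on $S_u$ gives
$$P_\omega(N_t>u)\le\frac t{W_u^*},\qquad P_\omega(u<N_t\le v)\le\frac{A_v-A_u}{W_u^*}.\tag{11}$$
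In particular, $(*)$ implies $W^*_j\le2h/\delta$.

Call the window *$w$-rich* if it contains $k$ disjoint intervals, each of weight at least $w$. This event is independent of $W_1,\dots,W_j$. Apply the strong Markov property each time the accumulated weight reaches $w$. For $w$ in the range of Lemma 5, this gives
$$P(\text{the window is }w\text{-rich})\le P(A_{2d}\ge w)^k\le\big(C\chi(h/w)^s\big)^k.\tag{12}$$

**Case 1: $A_j<\delta h/2$.** Let $v=\max J_1$. Since $\delta\le P_\omega(S_v>t)\le A_v/h$, the interval $(j,v]$ has weight at least $\delta h/2$.

If each of its blocks has weight less than $\delta h/(4k)$, we can cut it greedily into $k$ intervals of weight at least $\delta h/(4k)$. Otherwise, (11) shows that each of $J_2,\dots,J_k$ has weight at least $\delta^2h/(4k)$. In both cases the window is $\delta^2h/(4k)$-rich.

By Lemma 5, $P(W_j^*\le2h/\delta)\le e^{-c\chi j/d}$. Summing over $j$ and using (12), this case has probability $O(\chi^{-1}\chi^k)$.

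**Case 2: $A_j\ge\delta h/2$.** Let $w_r=2^{1-r}h/\delta$, and choose $r\ge0$ with $w_r/2<W_j^*\le w_r$. By (7) we have $j>j_-$, so $w_r\ge hn^{-4/s}$. By (11), the window is $\delta w_r/2$-rich.

For a small fixed $\lambda\in(0,1)$ and $w=w_r$, Lemma 5 gives
$$E[e^{\lambda W_1/w};W_1\le w]\le1-P(W_1>w)+2\lambda E\min(W_1/w,1)\le1-c\ell w^{-s}.$$
Hence
$$P(W_j^*\le w_r,\ A_j\ge\delta h/2)\le e^{-c2^r}e^{-c\chi j/d}.$$
Summing over $j$ and $r$, this case has probability at most
$$C\chi^{-1}\sum_{r\ge0}e^{-c2^r}(\chi2^{rs})^k=O(\chi^{k-1}).$$

This proves that $\mathcal L(a)\subset\mathcal P_{K(a)}$. ∎

### 6.2 The cost of prescribing weights

Given $\zeta>0$, say that block $j$ has *type* $w$ if $W_j\in(wh,(w+\zeta)h]$. For fixed $w>0$, Lemma 5 shows that this has probability of order $\ell h^{-s}$.

**Lemma 12.** *Consider $N=N(n)$ consecutive blocks. Fix $y\ge0$, $k\ge0$ and $w_1,\dots,w_k>\zeta>0$. Let $F$ be the event that $k$ distinct blocks have types $w_1,\dots,w_k$, while the remaining weights are each at most $\zeta h$ and have a sum within $\zeta h$ of $yh$.*

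1. *If $N\ell/\Phi(h)\to x>0$ and $y>0$, then*
$$P(A_N\le yh)\le n^{-x\psi(y/x)+o(1)},\qquad P(F)\ge n^{-x\psi(y/x)-o(1)}.$$
2. *If $y=0$, $N\ell=o(\Phi(h))$ and $\liminf N\ell h^{-s}>0$, then $P(F)\ge n^{-o(1)}$.*

*Proof.* Different choices of the set of $k$ exceptional blocks give disjoint events, and $\binom Nk(c\ell h^{-s})^k$ is bounded below. So it suffices to treat $k=0$.

For part 1, let $U=A_N/h$. Lemma 5 with $w=h/(\lambda\log n)$ gives
$$E\,n^{-\lambda U}=n^{-Q(\lambda)+o(1)},\qquad Q(\lambda)=\frac{x\lambda^s}{s^s(1-s)^{1-s}}.$$
A direct computation gives $\sup_{\lambda>0}(Q(\lambda)-\lambda y)=x\psi(y/x)$. Markov's inequality now proves the upper bound.

For the lower bound, tilt by $n^{-\lambda U}$, where $Q'(\lambda)=y$. The tilted mean of $n^{-\varepsilon U}$ is $n^{Q(\lambda)-Q(\lambda+\varepsilon)+o(1)}$ for $|\varepsilon|<\lambda$. By Chernoff's bound, $U\to y$ in tilted probability. The tilted probability that some weight exceeds $\zeta h$ is at most $CN\ell h^{-s}n^{-\lambda\zeta}\to0$. Undoing the tilt gives $P(F)\ge n^{-Q(\lambda)+\lambda y-o(1)}$.

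In part 2 with $k=0$, the event is $\{A_N\le\zeta h\}$. Apply part 1 to a larger set of blocks, with $y$ and $\zeta$ both replaced by $\zeta/2$, and let $x\to0$. ∎

### 6.3 Theorem 1(c): existence, and Theorem 2(ii)

Point masses belong to $\mathcal L(a)$ by Theorem 1(a). So let $k$ be finite with $2\le k\le K(a)$; then $\sum_n\phi_n^{k-1}=\infty$. Let $\mu=\sum_{i=1}^kq_i\delta_{y_i}$ with $q_i>0$ and $0<y_1<\dots<y_k$. Fix a small $\varepsilon>0$, and write $a=a(h)$.

By the intermediate value theorem, choose $w_1,\dots,w_{k-1}>0$ successively so that
$$\Pr(w_1e_1+\dots+w_ie_i>1)=q_1+\dots+q_i.$$
Then take $w_k$ large, and finally $\zeta<\min_iw_i$ small. By continuity and Markov's inequality, we obtain the following.

> $(**)$ Suppose that blocks $j_1<\dots<j_k$ have types $w_1,\dots,w_k$, and that the other blocks before $j_k$ have total weight at most $(2k+1)\zeta h$. Then $|P_\omega(N_h=j_i)-q_i|\le\varepsilon$ for all $i$.

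**Case 1: $\liminf\phi_n>0$.** Cut the index range $(j_-,(y_k+\varepsilon)a/\ell]$ into $2k$ cells at the points $y_ia/\ell$ and $(y_i+\varepsilon)a/\ell$. Require a block of type $w_i$ in the cell $(y_ia/\ell,(y_i+\varepsilon)a/\ell]$. In every cell, require the remaining weight to be at most $\zeta h$.

By part 2 of Lemma 12, this has probability $n^{-o(1)}$. By Lemma 8 it occurs infinitely often. When it does, (7), $(**)$ and (9) show that the law of $X_h/a$ is within Lévy distance $C\varepsilon+o(1)$ of $\mu$.

No centering was used here, and such laws $\mu$ are dense among the laws on $[0,\infty]$. Taking $a(t)=t^s$ therefore proves Theorem 2(ii).

**Case 2: $\liminf\phi_n=0$.** For $\delta'>0$, let $\mathcal N=\{n:n^{-2}\le\phi_n\le\delta'\}$. We claim that
$$\sum_{n\in\mathcal N}\phi_n^{k-1}=\infty.$$
This is clear if $\phi_n\le\delta'$ eventually. Otherwise $\phi_n$ crosses the level $\delta'$ downwards infinitely often. Since $\phi_{n+1}\ge2^{-s}\phi_n$, it then lies in $[2^{-s}\delta',\delta']$ infinitely often, and the claim follows.

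Fix a small $\delta>0$, and take $\delta'$ much smaller. Let *zone $n$* consist of the blocks contained in $[\delta h^s,\delta(2h)^s)$. For $n\in\mathcal N$, let $F_n$ be the event that the zone contains blocks $j_1<\dots<j_k$ of types $w_1,\dots,w_k$ with
$$|(j_i-j_1)\ell/a-(y_i-y_1)|\le\varepsilon\qquad(1\le i\le k),$$
and that its other blocks have total weight at most $\zeta h$.

There are at least $c(h^s/\ell)(a/\ell)^{k-1}$ admissible tuples, and they give disjoint events. For each tuple, the condition on the other blocks has probability at least $1-C\delta\zeta^{-s}\ge1/2$. Hence $P(F_n)\ge c\phi_n^{k-1}$. The zones are disjoint, so almost surely infinitely many $F_n$ occur.

Let $D_n$ be the event that the blocks preceding zone $n$ have total weight at most $\zeta h$. Then $P(D_n)\ge1-C\delta\zeta^{-s}$, and $D_n$ is independent of $(F_m)_{m\ge n}$. Decompose according to the last $n\in\mathcal N\cap[n_1,n_2]$ for which $F_n$ occurs (the Feller–Chung argument). With both unions taken over this range,
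$$P\Big(\bigcup_n(F_n\cap D_n)\Big)\ge(1-C\delta\zeta^{-s})\,P\Big(\bigcup_nF_n\Big).$$
Let $n_2\to\infty$ and then $n_1\to\infty$. With probability at least $1-C\delta\zeta^{-s}$, infinitely many of the events $F_n\cap D_n$ occur.

For these $n$ we have $a/\ell\to\infty$. So $(**)$ and (9) show that a translate of the law of $X_h/a$ is within Lévy distance $C\varepsilon+o(1)$ of $\mu$. This conclusion does not involve $\delta$. Letting $\delta\to0$, it holds infinitely often with probability one. This completes the proof of Theorem 1(c). ∎

### 6.4 Proof of Theorem 1(d) and (e)

By (9), we may work with $Y_t$.

**Tightness, and all limits lie in $\mathcal S$.** Put
$$U_n(x)=h^{-1}A_{\lfloor x\Phi(h)/\ell\rfloor},\qquad \hat S_n(x)=h^{-1}S_{\lfloor x\Phi(h)/\ell\rfloor}.$$
Consider finitely many disjoint intervals $(u_r,v_r]$ with rational endpoints, and positive rationals $y_r$, such that
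$$\sum_r(v_r-u_r)\,\psi\Big(\frac{y_r}{v_r-u_r}\Big)>1.$$
By Lemma 12, independence and Borel–Cantelli, almost surely only finitely many $n$ satisfy $U_n(v_r)-U_n(u_r)\le y_r$ for all $r$. Fix an environment in which this holds for all such data.

Take any sequence $t_m\to\infty$. By Helly's theorem, along a subsequence $t_m/h\to\tau\in[1,2]$ and $U_n$ converges pointwise to a nondecreasing $U:[0,\infty)\to[0,\infty]$. Let $z_0=\sup\{x:U(x)<\infty\}$.

For each partition of a compact subinterval of $[0,z_0)$ by rational points, the property just fixed gives
$$\sum_r(v_r-u_r)\,\psi\Big(\frac{U(v_r)-U(u_r)}{v_r-u_r}\Big)\le1.$$
Let the mesh tend to zero. The slopes converge to $U'$ almost everywhere, so Fatou's lemma gives $\int_0^{z_0}\psi(U')\le1$.

Pass to a further subsequence along which the point measures $\sum_j\delta_{(j\ell/\Phi(h),\,W_j/h)}$ converge vaguely on $[0,z_0)\times(0,\infty)$, say to $\sum_i\delta_{(x_i,w_i)}$. This is possible because $U_n(x)$ is bounded for each $x<z_0$. Define
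$$f(x)=U(x+)-\sum_{x_i\le x}w_i.$$
The limiting weights in an interval cannot exceed the corresponding increment of $U$. So $f$ is nonnegative, nondecreasing and right-continuous. Also $f'=U'>0$ almost everywhere, so $f$ is strictly increasing.

The terms of $\hat S_n(x)$ with $W_j\le\varepsilon h$ have total variance at most $\varepsilon U_n(x)$. Therefore, at continuity points $x<z_0$ of $U$,
$$\hat S_n(x)\Rightarrow f(x)+\sum_{x_i\le x}w_ie_i.$$
For $x>z_0$ we have $\hat S_n(x)\to\infty$ in probability, since $E_\omega e^{-\hat S_n(x)}\le1/(1+U_n(x))$.

Let $z=\sup\{x<z_0:f(x)\le\tau\}$, with $\sup\emptyset=0$. Jensen's inequality gives $z\le\tau^s$. For $x<z$ we have $f(x)<\tau$, so the limit variable above has no atom at $\tau$. Hence, for all but countably many $x\ge0$,
$$P_\omega(Y_{t_m}>x\Phi(h))=P_\omega\big(\hat S_n(x)\le t_m/h\big)\longrightarrow\begin{cases}\Pr\big(f(x)+\sum_{x_i\le x}w_ie_i\le\tau\big),&x<z,\\ 0,&x>z.\end{cases}$$
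Finally, $\Phi(t_m)/\Phi(h)\to\tau^s$. Dividing positions by $\tau^s$, and $f$ and the $w_i$ by $\tau$, leaves $\int\psi(f')$ unchanged. So along the subsequence, $Y_{t_m}/\Phi(t_m)$ converges in law to an element of $\mathcal S$.

**Every element of $\mathcal S$ is a limit.** Let $\mu\in\mathcal S$ have data $z$, $f$, $(x_i,w_i)$. Since the set of limit points is closed, we may assume $z>0$. Given $\varepsilon>0$, choose a partition $0=u_0<\dots<u_q<u_{q+1}=z$ of mesh at most $\varepsilon$, with $q\ge1$. Put $y_1=f(u_1)$ and $y_r=f(u_r)-f(u_{r-1})$ for $2\le r\le q$. Since $\psi$ is decreasing and convex,
$$\sum_{r\le q}(u_r-u_{r-1})\,\psi\Big(\frac{y_r}{u_r-u_{r-1}}\Big)\le\int_0^{u_q}\psi(f')<1.\tag{13}$$
The last inequality is strict because $\psi(f')>0$ almost everywhere on $(u_q,z)$.

Among the pairs with $x_i\le u_q$, retain finitely many, so that the discarded $w_i$ have sum at most $\varepsilon'$. Take $\zeta<\varepsilon'$ smaller than all the retained $w_i$. Let cell $r$ consist of the indices $j>j_-$ with $j\ell/\Phi(h)\in(u_{r-1},u_r]$.

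In each cell $r\le q$, impose the event $F$ of Lemma 12, with $y=y_r$ and with the retained $w_i$ for which $x_i\in(u_{r-1},u_r]$. Pairs with $x_i=0$ are assigned to cell $1$. In cell $q+1$, require a weight of at least $h/\varepsilon$. By Lemma 5, this last requirement has probability tending to one.

By (13) and Lemma 12, the intersection of these independent events has probability at least $n^{-1+\delta}$ for some $\delta>0$. By Lemma 8 it occurs infinitely often.

On this event, for $r\le q$, the non-exceptional blocks in cells $1,\dots,r$ contribute to $\hat S_n(u_r)$ a variable with mean within $q\zeta$ of $f(u_r)$ and variance at most $\zeta(1+q\zeta)$. The blocks $j\le j_-$ contribute a variable with mean at most $1/n$, by (7). The variable $f(u_r)+\sum_{x_i\le u_r}w_ie_i$ has no atom at $1$. So, for $\varepsilon'$ small and $n$ large,
$$\big|P_\omega(Y_h>u_r\Phi(h))-\mu((u_r,\infty))\big|\le\varepsilon\qquad(1\le r\le q).$$
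By (11), also $P_\omega(Y_h>z\Phi(h))\le\varepsilon$. Thus the law of $Y_h/\Phi(h)$ is within Lévy distance $2\varepsilon$ of $\mu$ infinitely often. This proves (d).

If $a/\Phi\to\infty$, the tightness in (d) gives $X_t/a(t)\to0$ in $P_\omega$-probability. This proves (e). ∎
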